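\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathbb B_n}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\hyp}{{}_2F_1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Toeplitz operators on the unit ball]{Two-sided estimates for Toeplitz operators on harmonic Bergman spaces of the unit ball}
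\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare a Toeplitz operator $T_\psi$ on a weighted harmonic Bergman space $b^p_\lambda$ with a family of M\"obius invariant averages $\cB_t\psi$, $0<t\le1$, where $\cB_1$ is the Berezin transform. Boundedness of $\cB_t\psi$ for one $t<1/2$ is sufficient for the boundedness of $T_\psi$, and boundedness for every $t>1/2$ is necessary. The corresponding statements hold for compactness, and the value $1/2$ is sharp in both directions. The sufficient condition is strictly weaker than that of Hagger, Liu, Taskinen and Virtanen. The results also hold for the analytic Bergman spaces of the disk.
\end{abstract}

\maketitle

\section{Introduction}

Let $\B$ be the unit ball of $\R^n$, $n\ge2$, and put $w(x)=1-|x|^2$. Throughout, $\lambda>-1$, $1<p<\infty$ and $1/p+1/q=1$. We write $\mathrm dV_\lambda$ for the probability measure on $\B$ proportional to $w^\lambda\dd x$, and $b^p_\lambda$ for the subspace of harmonic functions in $L^p_\lambda=L^p(\B,\mathrm dV_\lambda)$. If $P_\lambda:L^2_\lambda\to b^2_\lambda$ is the orthogonal projection, a symbol $\psi$ formally induces the Toeplitz operator $T_\psi f=P_\lambda(\psi f)$.

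For $\psi\ge0$ and $\lambda=0$, Miao \cite{Miao} characterized boundedness and compactness by local averages of $\psi$. For general symbols, cancellation has to be taken into account. Taskinen and Virtanen \cite{TV,TV18} did this on the analytic Bergman spaces of the disk by integrating $\psi$ over polar rectangles. Hagger, Liu, Taskinen and Virtanen \cite[Theorem 2.3]{HLTV} extended the method to $b^p_\lambda$. They decompose $\B$ into dyadic spherical boxes $B_j$ and prove that $T_\psi$ is bounded if $\psi\in L^1_{\rm loc}$ and
\begin{equation}\label{box}
\widehat\psi_j:=\sup_B\Big|\int_B\psi\dd V_\lambda\Big|\le C_\psi V_\lambda(B_j)\qquad\text{for all }j,
\end{equation}
where $B$ runs through the spherical sub-boxes of $B_j$ sharing a distinguished corner with it.

On the disk there are related sufficient conditions in terms of weighted Sobolev spaces of finite negative order \cite{PTV} and of generalized Carleson squares \cite{YZ}. See also \cite{RV} for more general sesquilinear forms and \cite{DGHY} for doubling weights. Neither the rectangle condition nor the Sobolev condition is necessary, by \cite{YZ} and \cite{Looi2} respectively. Characterizations are available under additional assumptions, for instance for BMO symbols \cite{Zo} or, as regards compactness, for bounded symbols \cite{CHZ,MZ}. For integrable symbols, Looi \cite{Looi2} recently showed that the Berezin transform does not detect compactness.

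In this paper we find necessary and sufficient conditions within a single scale. Put $s=n+\lambda$ and, for $0<t\le1$,
\begin{equation}\label{Bt}
\cB_t\psi(a)=\int_{\B}K_t(a,x)\psi(x)\dd V_\lambda(x),\qquad
K_t(a,x)=\frac{w(a)^s}{\big(|x-a|^2+t\,w(a)w(x)\big)^s}.
\end{equation}
For $t=1$ this is the M\"obius invariant Berezin transform, and the kernel concentrates at $a$ as $t$ decreases. We prove that
\begin{equation}\label{short}
c\,\|\cB_{t_1}\psi\|_\infty\le\|T_\psi\|_{b^p_\lambda\to b^p_\lambda}\le C\,\|\cB_{t_0}\psi\|_\infty
\qquad\text{whenever }t_0<\tfrac12<t_1,
\end{equation}
and that $1/2$ is the best possible threshold on each side. By comparison, \eqref{box} forces $\cB_t\psi$ to be bounded for \emph{every} $t>0$.

The model for \eqref{short} is the theorem of Berger and Coburn \cite{BC} on the Fock space. There the norm of a Toeplitz operator lies between the sup norms of the heat transforms of its symbol, taken after and before half the Berezin time. Their conjectured equivalence at the critical time has been disproved; see \cite{Looi1,Vi}. We are not aware of an earlier version of their theorem for Bergman spaces, even on the disk. Two substitutes for the Fock space structure are needed. An elliptic equation in $(a,t)$ replaces the heat semigroup. Explicit formulas relating $K_t$ to products of harmonic functions replace the unitary translations.

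Section \ref{s2} states the results and Section \ref{s3} collects notation and known facts. The three main tools are developed in Section \ref{s4} and applied in Section \ref{s5}. Section \ref{s6} contains the examples.

\section{The main results}\label{s2}

We first specify a class of symbols for which \eqref{Bt} and $T_\psi$ make sense. For $\phi\in C^\infty(\B)$ let
\[
|\phi|_N(x)=\max_{|\alpha|\le N}w(x)^{|\alpha|}|D^\alpha\phi(x)|,
\]
and let $\mathscr S$ consist of those $\phi$ for which every $|\phi|_N$ is bounded.

\begin{definition}
An \emph{admissible symbol} is a functional $\psi$ on $\mathscr S$ of the form
\begin{equation}\label{adm}
\langle\psi,\phi\rangle=\sum_{|\alpha|\le N}\int_{\B}w^{|\alpha|}D^\alpha\phi\dd\mu_\alpha,
\end{equation}
where $N\ge0$ and the $\mu_\alpha$ are finite complex measures on $\B$. We set $\cB_t\psi(a)=\langle\psi,K_t(a,\cdot)\rangle$. We say that $T_\psi$ is bounded on $b^p_\lambda$ if there is a bounded operator $T_\psi$ on that space with
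\begin{equation}\label{form}
\int_{\B}(T_\psi f)\,\overline g\dd V_\lambda=\langle\psi,f\overline g\rangle
\end{equation}
for all harmonic polynomials $f,g$. Otherwise we put $\|T_\psi\|=\infty$.
\end{definition}

Every $\psi\in L^1_\lambda$ is admissible, with $\langle\psi,\phi\rangle=\int\psi\phi\dd V_\lambda$. So is every locally integrable function satisfying \eqref{box}; see Proposition \ref{contains}.

Fix an integer $k>2s+2$ and write
\[
W\psi=\partial_t^k\,\cB_t\psi\big|_{t=1/2}.
\]
Our main theorem contains \eqref{short} together with a sufficient condition at the critical value itself.

\begin{theorem}\label{main}
Let $0<t_0<1/2<t_1\le1$. There are constants $C_1,C_2,C_3$, depending only on $n,\lambda,p,k,t_0,t_1$, such that every admissible symbol satisfies
\[
\|\cB_{t_1}\psi\|_\infty\le C_1\|T_\psi\|_{b^p_\lambda\to b^p_\lambda}\le C_2\|W\psi\|_\infty\le C_3\|\cB_{t_0}\psi\|_\infty .
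\]
\end{theorem}

Let $C_0$ be the space of continuous functions on $\B$ that tend to zero at the boundary.

\begin{theorem}\label{compact}
For $\psi,t_0,t_1$ as in Theorem \ref{main},
\[
\cB_{t_0}\psi\in C_0\ \Longrightarrow\ W\psi\in C_0\ \Longrightarrow\ T_\psi\text{ is compact on }b^p_\lambda\ \Longrightarrow\ \cB_{t_1}\psi\in C_0 .
\]
\end{theorem}

Since $K_1\le K_t\le t^{-s}K_1$, all four conditions in either theorem are equivalent when $\psi\ge0$. The next statement shows that the theorems include the boundedness and compactness criteria of \cite[Theorems 2.3 and 2.5]{HLTV}.

\begin{proposition}\label{contains}
{\rm(i)} If $\psi\in L^1_{\rm loc}$ and $\sum_j\widehat\psi_j<\infty$, then
$\langle\psi,\phi\rangle=\sum_j\int_{B_j}\psi\phi\dd V_\lambda$
is admissible. If \eqref{box} holds, then $\|\cB_t\psi\|_\infty\le C(t)C_\psi$ for every $t\in(0,1]$, and $T_\psi$ is the operator defined in \cite{HLTV}. If also $\widehat\psi_j/V_\lambda(B_j)\to0$, then $\cB_t\psi\in C_0$ for every $t$.

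{\rm(ii)} If \eqref{adm} holds with $\mathrm d\mu_\alpha=b_\alpha\dd V_\lambda$ and $b_\alpha\in L^\infty$, then $\cB_t\psi$ is bounded for every $t\in(0,1]$.
\end{proposition}

For $n=2$ and $\lambda=0$, the symbols in (ii) are those of \cite{PTV}. The threshold $1/2$ cannot be moved in either direction.

\begin{theorem}\label{sharp}
{\rm(i)} For each $t\in(1/2,1]$ there is a real $\psi\in L^1_\lambda$ such that $\cB_t\psi\in C_0$, but $T_\psi$ is unbounded on $b^p_\lambda$ for every $p$.

{\rm(ii)} For each $t\in(0,1/2)$ there is a real $\psi\in L^1_\lambda$ such that $\cB_t\psi$ is unbounded, but $\cB_{t_0}\psi\in C_0$ for some $t_0<1/2$. In particular, $T_\psi$ is compact on $b^p_\lambda$ for every $p$.
\end{theorem}

The symbols in Theorem \ref{sharp}(ii) satisfy neither \eqref{box} nor the condition of Proposition \ref{contains}(ii) for any $N$, so the improvement is strict. We do not claim a single condition equivalent to boundedness, and we do not decide how the boundedness of $\cB_{1/2}\psi$ alone is related to that of $T_\psi$.

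For even $n$, identify $\R^n$ with $\C^{n/2}$ and let $A^p_\lambda\subset b^p_\lambda$ be the subspace of analytic functions. Define $T^{\rm an}_\psi$ on $A^p_\lambda$ by \eqref{form} with analytic polynomials $f,g$.

\begin{corollary}\label{an}
The upper estimates of Theorem \ref{main} and the sufficient conditions of Theorem \ref{compact} hold for $T^{\rm an}_\psi$. On the unit disk, Theorems \ref{main}, \ref{compact} and \ref{sharp} hold in full for $T^{\rm an}_\psi$.
\end{corollary}

\section{Further notation and known facts}\label{s3}

We write $f\lesssim g$ if $f\le Cg$ with $C$ depending only on the fixed parameters, and $f\approx g$ if also $g\lesssim f$. The norm of $L^p_\lambda$ is $\|\cdot\|_{p,\lambda}$.

For $z,\zeta\in\C^n$ let $z\cdot\zeta=\sum z_j\zeta_j$, $w(z)=1-z\cdot z$ and
$[z,\zeta]^2=1-2z\cdot\zeta+(z\cdot z)(\zeta\cdot\zeta)$. For $a,x\in\B$,
\begin{equation}\label{bracket}
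[x,a]^2=|x-a|^2+w(a)w(x),\qquad [x,a]\ge\tfrac12\max\{w(a),w(x)\}.
\end{equation}
The M\"obius involution exchanging $0$ and $a$ is
\[
\varphi_a(z)=\frac{\big((z-a)\cdot(z-a)\big)a-w(a)(z-a)}{[z,a]^2}.
\]
It satisfies
\begin{equation}\label{mob}
w(\varphi_a(z))=\frac{w(a)w(z)}{[z,a]^2},\qquad
[\varphi_a(z),\varphi_a(\zeta)]^2=\frac{w(a)^2[z,\zeta]^2}{[z,a]^2[\zeta,a]^2}.
\end{equation}
See \cite[Lemma 4.1]{HLTV} for real points. Being rational identities, these persist for complex ones.

Let $d$ be the hyperbolic distance of curvature $-1$, let $\Delta_h$ be its Laplacian, and let $\mathrm d\tau=w^{-s}\dd V_\lambda$, which is M\"obius invariant. Then
\begin{equation}\label{inv}
K_t(a,x)=w(x)^{-s}(u+t)^{-s},\qquad u=\frac{|x-a|^2}{w(a)w(x)}=\frac{\cosh d(a,x)-1}2 .
\end{equation}
Thus $\cB_t$, acting on functions, commutes with M\"obius maps. Also $\cB_1f(a)=\int f\circ\varphi_a\dd V_\lambda$. Hence $\cB_1$ is a contraction on $L^\infty$, and it maps bounded functions vanishing at the boundary into $C_0$. The function $(\cosh d(a,\cdot))^{-\gamma}$ is $\tau$-integrable when $\gamma>n-1$.

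The reproducing kernel of $b^2_\lambda$ is real and equals $R_\lambda=\sum_jc_jZ_j$. Here $c_j\approx(j+1)^{\lambda+1}$, and the zonal harmonics satisfy $|Z_j(x,y)|\lesssim(j+1)^{n-2}|x|^j|y|^j$; see \cite[Chapter 5]{ABR} and \cite[Section 3]{HLTV}. By \cite[Theorem 3.1]{JP}, $P_\lambda$ is bounded on $L^p_\lambda$, so that $(b^p_\lambda)^*=b^q_\lambda$. We also use
\begin{equation}\label{FR}
|R_\lambda(x,y)|\lesssim[x,y]^{-s},\qquad
\int_{\B}\frac{\mathrm dV_\lambda(x)}{[x,y]^{s+\gamma}}\approx w(y)^{-\gamma}\quad(\gamma>0),
\end{equation}
and the boundedness on $L^p_\lambda$ of
\[
\Lambda f(a)=\int_{\B}\frac{|f(x)|}{[x,a]^s}\dd V_\lambda(x).
\]
These three facts are in \cite[Lemma 2.8]{JP}, \cite[Proposition 2.2]{LS} and \cite[Lemma 4.5]{HLTV}.

Harmonic polynomials are dense in $b^p_\lambda$. They also approximate in $C^N(\overline{\B})$ every function harmonic near $\overline{\B}$, so \eqref{form} extends to such functions. An operator on $b^p_\lambda$ is compact if and only if it maps bounded sequences tending to zero locally uniformly to norm null sequences.

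The kernel $K_t(a,x)$ is smooth for $a\in\B$, $t>0$ and $x\in\overline{\B}$. Therefore $\cB_t\psi(a)$ is smooth in $(a,t)$, and derivatives may be taken inside the pairing.

\begin{lemma}\label{der}
Fix $t_0\in(0,1)$ and integers $N,j\ge0$. For $t_0\le t\le1$ and $a,x\in\B$,
\[
|\partial_t^jK_t(a,\cdot)|_N(x)\lesssim|\partial_t^jK_t(a,x)|.
\]
\end{lemma}

\begin{proof}
The quadratic polynomial $Q(x)=|x-a|^2+tw(a)w(x)$ satisfies $Q\approx[x,a]^2$, $|\nabla Q|\lesssim[x,a]$ and $|\nabla^2Q|\lesssim1$. By \eqref{bracket}, $|Q|_N\lesssim Q$, and clearly $|w|_N\lesssim w$. This property passes to products and real powers, and $\partial_t^jK_t$ is a constant multiple of $w(a)^{s+j}w(x)^jQ(x)^{-s-j}$.
\end{proof}

The Lie ball
\[
\cL=\{z\in\C^n:|z\cdot z|<1,\ [z,\overline z]^2>0\}
\]
is the classical domain of holomorphic continuation for harmonic functions on $\B$; see \cite{Mo}. It is bounded, convex, balanced and $O(n)$-invariant, and it contains $\B$. The following fact is also classical.

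\begin{lemma}\label{lie}
For $a\in\B$, the polynomial $[z,a]^2$ has no zeros in $\cL$, and $\varphi_a(\cL)\subset\cL$.
\end{lemma}

\begin{proof}
We may take $a=re_1$. Then $[z,a]^2=(1-r\zeta_+)(1-r\zeta_-)$, where $\zeta_\pm=z_1\pm i(z_2^2+\dots+z_n^2)^{1/2}$. For $z\in\cL$ we have $|\zeta_+\zeta_-|=|z\cdot z|<1$ and
\[
|\zeta_+|^2+|\zeta_-|^2\le2|z|^2<1+|\zeta_+\zeta_-|^2 .
\]
Hence $|\zeta_\pm|<1$, which proves the first claim. By \eqref{mob}, $\varphi_a(\cL)$ lies in the set where $[z,\overline z]^2>0$. On that set $|z\cdot z|\ne1$, since $[z,\overline z]^2\le(1-|z\cdot z|)^2$. As $\varphi_a(\cL)$ is connected and contains $a$, it lies in $\cL$.
\end{proof}

\section{Preparatory lemmas}\label{s4}

\subsection{A maximum principle}
Consider, in the variables $(a,t)$, the operator
\[
\cE=\Delta_h+t(1-t)\partial_t^2+\big(s+1-\tfrac n2\big)(1-2t)\partial_t-s(\lambda+1).
\]
On functions of $u$ we have $\Delta_h=u(1+u)\partial_u^2+\frac n2(1+2u)\partial_u$. Since $u(1+u)+t(1-t)=(u+t)(1+u-t)$, the first three terms of $\cE$ send $(u+t)^{-s}$ to
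\[
\frac{s}{(u+t)^{s+1}}\Big((s+1)(1+u-t)-\tfrac n2(1+2u)-\big(s+1-\tfrac n2\big)(1-2t)\Big)
=\frac{s(s+1-n)}{(u+t)^s}.
\]
As $s+1-n=\lambda+1$, it follows that $\cE(\cB_t\psi)=0$ for every admissible $\psi$.

\begin{lemma}\label{max}
Let $\psi$ be admissible, $0<t_0<1$ and $M,M'\ge0$. If
\[
|\cB_t\psi(a)|\le M+M'K_t(a,0)\qquad(a\in\B)
\]
holds for $t=t_0$, then it holds for all $t\in[t_0,1]$. In particular, $\|\cB_t\psi\|_\infty$ is nonincreasing in $t$. If $\cB_{t_0}\psi\in C_0$, then $\cB_t\psi(a)\to0$ as $|a|\to1$, uniformly for $t\in[t_0,1]$.
\end{lemma}

\begin{proof}
Let $\mu=\sum|\mu_\alpha|$ and $0<\rho<1$. Let $U_\rho(a,t)$ be the transform obtained by restricting the measures in \eqref{adm} to $\{|x|\le\rho\}$. Then $|U_\rho|\le C(\rho,\psi)w(a)^s$ for $t\in[t_0,1]$. By Lemma \ref{der},
\[
|\cB_t\psi(a)-U_\rho(a,t)|\le H_\rho(a,t):=C\int_{|x|>\rho}K_t(a,x)\dd\mu(x),
\]
with $C$ independent of $\rho$. For a complex number $\omega$ of modulus one, put
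\[
G=\re(\omega U_\rho)-M-M'K_t(a,0)-H_\rho .
\]
Then $\cE G=s(\lambda+1)M\ge0$, $G\le0$ for $t=t_0$, and $G\le|U_\rho|$.

If $G$ were positive somewhere on $\B\times[t_0,1]$, it would thus attain a positive maximum at a point with $t>t_0$. At that point $\Delta_hG\le0$. If $t<1$, then $\partial_tG=0$ and $\partial_t^2G\le0$. If $t=1$, then $\partial_tG\ge0$, its coefficient in $\cE$ is negative, and the coefficient of $\partial_t^2$ vanishes. In both cases $\cE G<0$, a contradiction.

So $G\le0$, and letting $\rho\to1$ proves the first assertion. Taking $M'=0$ gives the monotonicity. If $\cB_{t_0}\psi\in C_0$, the hypothesis holds for every $M>0$ with a suitable $M'$, which gives the last assertion.
\end{proof}

\subsection{An inversion formula at $t=1/2$}
Put $S=s+k$. By \eqref{inv},
\begin{equation}\label{crit}
\partial_t^kK_t(a,x)\big|_{t=1/2}=c\,w(x)^{-s}\big(\cosh d(a,x)\big)^{-S},\qquad c\ne0 .
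\end{equation}
Powers of $\cosh d$ are the Berezin kernels of real hyperbolic space; see \cite{Ne}. We invert the associated convolution by integrating in imaginary directions, an idea familiar from inversion formulas for the heat operator such as that of \cite{HM}.

Let $\nu$ be the probability measure on $\B$ proportional to $w(v)^{S-n-1}(1+|v|^2)^{1-S}\dd v$. For a bounded holomorphic function $F$ on $\cL$, Lemma \ref{lie} allows us to define
\[
LF(a)=\int_{\B}F(\varphi_a(iv))\dd\nu(v),\qquad a\in\B .
\]

\begin{lemma}\label{inversion}
Let $c_S^{-1}=\int(\cosh d(a,0))^{-S}\dd\tau(a)$. For $F$ as above and $x\in\B$,
\[
F(x)=c_S\int_{\B}\big(\cosh d(a,x)\big)^{-S}LF(a)\dd\tau(a).
\]
\end{lemma}

\begin{proof}
We have $\varphi_x\circ\varphi_a=\varphi_{\varphi_x(a)}\circ O$ for some $O\in O(n)$, so $L(F\circ\varphi_x)=(LF)\circ\varphi_x$. It therefore suffices to treat $x=0$. Let $\mathbb E$ denote integration in $(a,v)$ against the probability measure $c_S(\cosh d(a,0))^{-S}\dd\tau(a)\dd\nu(v)$. We must show that $\mathbb E\,F(\varphi_a(iv))=F(0)$.

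Since $\varphi_{Oa}(Oz)=O\varphi_a(z)$, we may average $F$ over $O(n)$. Then $F(z)=H(z\cdot z)$, where $H(\zeta^2)=F(\zeta e_1)$ defines a bounded analytic function on the unit disk. Substitute
\[
\xi=\frac{2a}{1+|a|^2}\in\B,\qquad \eta=\frac{2v}{1-|v|^2}\in\R^n .
\]
The probability measure becomes a multiple of
$(1-|\xi|^2)^{(S-n-1)/2}(1+|\eta|^2)^{-S/2}\dd\xi\dd\eta$.
The first identity in \eqref{mob} gives
\[
\varphi_a(iv)\cdot\varphi_a(iv)=1-\frac2{1+\Xi},\qquad
\Xi=\frac{1-i\,\xi\cdot\eta}{(1-|\xi|^2)^{1/2}(1+|\eta|^2)^{1/2}} .
\]

We claim that
\begin{equation}\label{mellin}
\mathbb E\,\Xi^{-\gamma}=1\qquad\text{for }0\le\re\gamma\le\tfrac12 .
\end{equation}
Since $\re\Xi>0$ and $S>n+1$, we have $\mathbb E|\Xi^{-\gamma}|\lesssim e^{\pi|\im\gamma|/2}$. Put $b=(S+\gamma+1)/2$. Expansion in powers of $\xi\cdot\eta$ for $|\eta|<1$, followed by analytic continuation in $|\eta|$, gives
\[
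\int_{\B}\frac{(1-|\xi|^2)^{b-n/2-1}}{(1-i\,\xi\cdot\eta)^{\gamma}}\dd\xi
=\frac{\pi^{n/2}\Gamma(b-\frac n2)}{\Gamma(b)}\,
\hyp\big(\tfrac\gamma2,\tfrac{\gamma+1}2;b;-|\eta|^2\big).
\]
By Euler's transformation, the last hypergeometric function equals
\[
(1+|\eta|^2)^{(S-\gamma)/2}\,\hyp\big(\tfrac{S+1}2,\tfrac S2;b;-|\eta|^2\big).
\]
The power of $1+|\eta|^2$ cancels the one remaining in $\mathbb E\,\Xi^{-\gamma}$. The Mellin transform of $\hyp$ \cite[15.14.1]{DLMF} yields
\[
\int_{\R^n}\hyp\big(\tfrac{S+1}2,\tfrac S2;b;-|\eta|^2\big)\dd\eta
=\frac{\pi^{n/2}\Gamma(b)}{\Gamma(b-\frac n2)}\cdot
\frac{\Gamma(\frac{S+1-n}2)\Gamma(\frac{S-n}2)}{\Gamma(\frac{S+1}2)\Gamma(\frac S2)} .
\]
The factors containing $b$ cancel. Hence $\mathbb E\,\Xi^{-\gamma}$ does not depend on $\gamma$, and \eqref{mellin} follows by taking $\gamma=0$.

For integers $j\ge1$ and $\re z>0$,
\[
(1+z)^{-j}=\frac1{2\pi i\,\Gamma(j)}\int_{\re\gamma=1/2}\Gamma(\gamma)\Gamma(j-\gamma)z^{-\gamma}\dd\gamma .
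\]
The gamma factors decay like $|\im\gamma|^{j-1}e^{-\pi|\im\gamma|}$, so Fubini's theorem and \eqref{mellin} give $\mathbb E(1+\Xi)^{-j}=2^{-j}$. Consequently $\mathbb E\,H(1-2/(1+\Xi))=H(0)$ for polynomials $H$. By uniform approximation this holds for the dilates $H(r\,\cdot)$, $r<1$, of our function, and by dominated convergence for $H$ itself.
\end{proof}

\begin{lemma}\label{dom}
For admissible $\psi$ and harmonic polynomials $f,g$,
\[
|\langle\psi,fg\rangle|\le C(n,\lambda,k)\int_{\B}|W\psi|\,\Lambda f\,\Lambda g\dd V_\lambda .
\]
\end{lemma}

\begin{proof}
The function $F=w^sfg$ is bounded and holomorphic on $\cL$, because $\re w>0$ there. The Kelvin transform $f_a(y)=[y,a]^{2-n}f(\varphi_a(y))$ is harmonic near $\overline{\B}$, and it extends holomorphically to $\cL$ by Lemma \ref{lie}. From its homogeneous expansion,
\[
|f_a(iv)|=\Big|\sum_{j\ge0}i^jc_j\int_{\B}Z_j(v,y)f_a(y)\dd V_\lambda(y)\Big|
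\lesssim w(v)^{-s}\|f_a\|_{1,\lambda}.
\]
By \eqref{mob} we have $[\varphi_a(x),a]=w(a)/[x,a]$. The substitution $y=\varphi_a(x)$ and \eqref{bracket} therefore give
\[
\|f_a\|_{1,\lambda}=\int_{\B}|f(x)|\frac{w(a)^{\lambda+2}}{[x,a]^{s+\lambda+2}}\dd V_\lambda(x)\lesssim\Lambda f(a).
\]
The same estimates hold for $g$. Since $\re\,[iv,a]^2=1-|v|^2|a|^2\ge w(v)$, we obtain
\[
|F(\varphi_a(iv))|=\frac{w(a)^s(1+|v|^2)^s}{|[iv,a]^2|^{\lambda+2}}\,|f_a(iv)g_a(iv)|
\lesssim\frac{w(a)^s\Lambda f(a)\Lambda g(a)}{w(v)^{2s+\lambda+2}} .
\]
Now $S-n-1-(2s+\lambda+2)=k-2s-3>-1$, so
\begin{equation}\label{LF}
|LF(a)|\lesssim w(a)^s\Lambda f(a)\Lambda g(a).
\end{equation}
Using instead that $fg$ is bounded on $\cL$, we also get $|LF(a)|\le C(f,g)w(a)^s$.

By Lemma \ref{inversion} and \eqref{crit},
\[
f(x)g(x)=c\int_{\B}\partial_t^kK_t(a,x)\big|_{t=1/2}\,LF(a)\dd\tau(a).
\]
We may apply $\psi$ under the integral sign. Indeed, \eqref{bracket} implies $w(a)/w(x)\le4\cosh d(a,x)$, so by Lemma \ref{der}, at $t=1/2$,
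\[
\int_{\B}|\partial_t^kK_t(a,\cdot)|_N(x)\,w(a)^s\dd\tau(a)
\le C\int_{\B}\big(\cosh d(a,x)\big)^{-k}\dd\tau(a).
\]
The right side is finite and independent of $x$. Thus $\langle\psi,fg\rangle=c\int W\psi\,LF\dd\tau$, and \eqref{LF} finishes the proof.
\end{proof}

\subsection{A separately harmonic extension of $K_t$ for $t>1/2$}
Set $\kappa=0$ if $n=2$, and $\kappa=n-5/2$ if $n\ge3$. For $a\in\B$ and a line $\ell\subset\R^n$ put
\[
J_{a,\ell}(x)=[x,a]^{-s}\Big(1+\Big(\frac{[x,a]}{\dist(x,\ell)}\Big)^{\kappa}\Big).
\]

\begin{lemma}\label{polar}
Fix $t\in(1/2,1)$. For $a\in\B$ let $h=w(a)$ and $\varrho=1+(2t-1)h/8$. There is a smooth function $\Phi$ near $\overline{\B}\times\overline{\B}$, harmonic in each variable, such that for $x,y\in\B$
\[
\Phi(x/\varrho,x/\varrho)=K_t(a,x),\qquad
|\Phi(x,y)|\lesssim h^sJ_{a,\ell}(x)\,[y,a]^{-s}.
\]
The line $\ell$ depends on $a$ and $y$ but not on $x$, and the constant is independent of $a$.
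\end{lemma}

\begin{proof}
Completing the square gives
\[
Q(x):=|x-a|^2+th\,w(x)=A\big(|x-b|^2+\delta^2\big),
\]
where $A=1-th\approx1$, $b=a/A$ and $\delta=\sqrt{t(1-t)}\,h/A\approx h$. The function $Q^{1/2}$ is $1$-Lipschitz, and on $\overline{\B}$ it lies between $[x,a]/\sqrt2$ and $[x,a]$. As $\varrho-1\le[x,a]/4$,
\begin{equation}\label{Qrho}
Q(\varrho x)\approx[x,a]^2\qquad(|x|\le1).
\end{equation}
Moreover $|b|^2+\delta^2=1+(2t-1)h/A$. The assumption $t>1/2$ enters through the resulting inequality
\begin{equation}\label{gap}
m:=|b|^2+\delta^2-\varrho^2\ge(2t-1)h/2>0 .
\end{equation}

\emph{Step 1: construction.} For $X,Y\in\R^n$ put
\[
\zeta=\delta^2+X\cdot Y+i|X\wedge Y|,\qquad |X\wedge Y|^2=|X|^2|Y|^2-(X\cdot Y)^2 .
\]
Both $\re\zeta$ and $|\zeta|^2=\delta^4+2\delta^2X\cdot Y+|X|^2|Y|^2$ are polynomials. The set $\Omega=\{(X,Y):\zeta\notin(-\infty,0]\}$ is open and star-shaped about the origin. On it,
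\[
G(X,Y)=|\zeta|^{-s}\,\hyp\Big(s,n-2-s;\frac{n-1}2;\frac12-\frac{\re\zeta}{2|\zeta|}\Big)
\]
is real analytic, and $G(X,X)=(|X|^2+\delta^2)^{-s}$.

Laplace's integral for Gegenbauer functions states that, for $0\le\theta<\pi/2$,
\[
\int_{S^{n-2}}(\cos\theta+i\omega_1\sin\theta)^\gamma\dd\omega
=\hyp\big(-\gamma,\gamma+n-2;\tfrac{n-1}2;\sin^2\tfrac\theta2\big),
\]
where $\mathrm d\omega$ is normalized. Near the origin we therefore have
\[
G(X,Y)=\sum_{j\ge0}\binom{-s}{j}\delta^{-2s-2j}
\int_{S^{n-2}}\big(X\cdot Y+i\omega_1|X\wedge Y|\big)^j\dd\omega,
\]
with uniform convergence. By the same formula with $\gamma=j$, the $j$th integral is a multiple of $Z_j(X,Y)$. Thus $\Delta_XG=\Delta_YG=0$ near the origin, and hence on all of $\Omega$.

From now on let $X=\varrho x-b$ and $Y=\varrho y-b$ with $|x|,|y|\le1$. Suppose that $X\wedge Y=0$ and $X\cdot Y<0$. Then $b$ lies on the segment from $\varrho x$ to $\varrho y$. The intersecting chords theorem and \eqref{gap} give $|X||Y|\le\varrho^2-|b|^2<\delta^2$, so $\zeta>0$. Hence $(X,Y)\in\Omega$ in all cases, and we define
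\[
\Phi(x,y)=h^sA^{-s}G(X,Y).
\]
Only the estimate remains to be proved.

\emph{Step 2: the modulus of $\zeta$.} Consider the unit vectors
\[
e(X)=\frac{(2\delta X,\ \delta^2-|X|^2)}{|X|^2+\delta^2}\in\R^{n+1},
\]
and put $\beta=m/(2\delta^2)$ and $v=(-b/\delta,\,1-\beta)$. Direct calculation gives
\[
|e(X)+e(Y)|^2=\frac{4|\zeta|^2}{(|X|^2+\delta^2)(|Y|^2+\delta^2)},\qquad
v\cdot e(X)-\beta=\frac{\varrho^2-|X+b|^2}{|X|^2+\delta^2}\ge0,
\]
and likewise $v\cdot e(Y)\ge\beta$. By \eqref{gap}, $\beta\gtrsim1/h$, so $|v|\lesssim\beta$. Hence $|e(X)+e(Y)|\ge2\beta/|v|\gtrsim1$, and \eqref{Qrho} yields $|\zeta|\gtrsim[x,a][y,a]$.

\emph{Step 3: the hypergeometric factor.} Its exponents at $z=1$ are $0$ and $(3-n)/2$, with a possible logarithm when $n=3$. It is therefore $O((1-z)^{-\kappa/2})$ on $[0,1)$. Here $1-z=\frac12(1+\re\zeta/|\zeta|)$, which is at least $1/2$ if $\re\zeta\ge0$.

Let $\ell$ be a line through $y$ and $b/\varrho$. If $\re\zeta<0$, then $X\cdot Y<-\delta^2$, so $|\zeta|\le|X||Y|$ and
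\[
1-z\ge\frac{|X\wedge Y|^2}{4|\zeta|^2}\ge\frac{|X\wedge Y|^2}{4|X|^2|Y|^2}
=\frac{\varrho^2\dist(x,\ell)^2}{4|X|^2}\gtrsim\frac{\dist(x,\ell)^2}{[x,a]^2}.
\]
Together with Step 2 this proves the estimate.
\end{proof}

\begin{lemma}\label{tube}
Uniformly in $a$, $\ell$ and $0<r<1$,
\[
\int_{|x|=r}J_{a,\ell}\dd\mathcal H^{n-1}\lesssim\big(1-r+w(a)\big)^{-\lambda-1},
\]
where $\mathcal H^{n-1}$ is surface measure.
\end{lemma}

\begin{proof}
Since $|x-a|\le[x,a]$, the part of the sphere where $[x,a]\le\rho$ has measure $\lesssim\rho^{n-1}$. For $0<\varepsilon\le1$, its subset where $\dist(x,\ell)\le\varepsilon\rho$ is covered by $O(1/\varepsilon)$ balls of radius $2\varepsilon\rho$, so it has measure $\lesssim\varepsilon^{n-2}\rho^{n-1}$. Either $\kappa=0$ or $\kappa<n-2$. Hence the part where $\rho/2<[x,a]\le\rho$ contributes $\lesssim\rho^{n-1-s}=\rho^{-\lambda-1}$. By \eqref{bracket}, it remains to sum over dyadic $\rho\gtrsim1-r+w(a)$.
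\end{proof}

\section{Proofs of the main results}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
The operator $\cE$ is elliptic with smooth coefficients on $\B\times(0,1)$, and it commutes with M\"obius maps in the first variable. Interior estimates at the point $(0,1/2)$, applied to $(\cB_t\psi)\circ\varphi_a$, give
\begin{equation}\label{interior}
|W\psi(a)|\lesssim\sup\big\{|\cB_t\psi(b)|:d(a,b)\le1,\ t_0\le t\le1-t_0\big\}.
\end{equation}
By Lemma \ref{max}, $\|W\psi\|_\infty\lesssim\|\cB_{t_0}\psi\|_\infty$.

Lemma \ref{dom}, H\"older's inequality and the boundedness of $\Lambda$ give
\[
|\langle\psi,f\overline g\rangle|\lesssim\|W\psi\|_\infty\|f\|_{p,\lambda}\|g\|_{q,\lambda}
\]
for harmonic polynomials. By density and duality, $\|T_\psi\|\lesssim\|W\psi\|_\infty$.

Finally, suppose that $T_\psi$ is bounded. By Lemma \ref{max} we may assume that $t=t_1<1$. Fix $a$, take $h,\varrho,\Phi$ from Lemma \ref{polar}, and put $e_\xi(x)=R_\lambda(x/\varrho,\xi)$. These functions are real and harmonic near $\overline{\B}$. For fixed $a$, each of their derivatives is bounded on $\overline{\B}$ uniformly in $\xi\in\B$. Reproducing $\Phi$ in both variables gives
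\[
K_t(a,x)=\iint\Phi(\xi,\eta)\,e_\xi(x)e_\eta(x)\dd V_\lambda(\xi)\dd V_\lambda(\eta).
\]
Applying $\psi$ and using \eqref{form}, we obtain
\begin{equation}\label{nuclear}
|\cB_t\psi(a)|\le\iint|\Phi(\xi,\eta)|\,\|T_\psi e_\xi\|_{p,\lambda}\,\|e_\eta\|_{q,\lambda}\dd V_\lambda(\xi)\dd V_\lambda(\eta).
\end{equation}
Since $[x/\varrho,\xi]=[x,\xi/\varrho]$ and $w(\xi/\varrho)\approx1-|\xi|+h$, \eqref{FR} implies
\[
\|e_\xi\|_{p,\lambda}\lesssim(1-|\xi|+h)^{-s/q},\qquad
\|e_\eta\|_{q,\lambda}\lesssim(1-|\eta|+h)^{-s/p}.
\]
For $\gamma>0$ and every line $\ell$, Lemma \ref{tube} gives
\begin{equation}\label{Jint}
\int_{\B}\frac{J_{a,\ell}(\xi)}{(1-|\xi|+h)^\gamma}\dd V_\lambda(\xi)
\lesssim\int_0^1\frac{(1-r)^\lambda\dd r}{(1-r+h)^{\lambda+1+\gamma}}\lesssim h^{-\gamma}.
\end{equation}
Insert the bound for $\Phi$ in \eqref{nuclear}. Integrate first in $\xi$, using \eqref{Jint} with $\gamma=s/q$. Then integrate in $\eta$, using $[\eta,a]^{-s}\le J_{a,\ell}(\eta)$ for an arbitrary fixed line and $\gamma=s/p$. The result is
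\[
|\cB_t\psi(a)|\lesssim h^sh^{-s/q}h^{-s/p}\|T_\psi\|=\|T_\psi\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
The first implication follows from Lemma \ref{max} and \eqref{interior}.

Let $W\psi\in C_0$. Then $T_\psi$ is bounded, and Lemma \ref{dom}, density and duality give
\[
\|T_\psi f\|_{p,\lambda}\lesssim\|W\psi\cdot\Lambda f\|_{p,\lambda}\qquad(f\in b^p_\lambda).
\]
Suppose that $\|f_j\|_{p,\lambda}\le1$ and $f_j\to0$ locally uniformly. By H\"older's inequality $\|f_j\|_{1,\lambda}\to0$, so $\Lambda f_j\to0$ locally uniformly. Hence $\limsup_j\|T_\psi f_j\|_{p,\lambda}\lesssim\sup_{|a|>\rho}|W\psi(a)|$ for every $\rho<1$, and $T_\psi$ is compact.

Now let $T_\psi$ be compact. By Lemma \ref{max} we may again assume that $t=t_1<1$. The functions $(1-|\xi|+h)^{s/q}e_\xi$ are bounded in $b^p_\lambda$, and they tend to zero locally uniformly as $1-|\xi|+h\to0$. Given $\varepsilon>0$, there is thus $\vartheta>0$ such that
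\[
\|T_\psi e_\xi\|_{p,\lambda}\le\varepsilon(1-|\xi|+h)^{-s/q}\qquad\text{if }1-|\xi|+h<\vartheta .
\]
As before, these $\xi$ contribute $\lesssim\varepsilon$ to \eqref{nuclear}. By Lemma \ref{tube}, the other $\xi$ contribute at most $C(\vartheta)\|T_\psi\|h^{s-s/p}$, which tends to zero as $|a|\to1$. Hence $\cB_t\psi\in C_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{contains}]
(i) The argument is the integration by parts of \cite{TV,HLTV}. We use the following properties of the boxes, from \cite[Lemma 4.3 and its proof]{HLTV}. They cover $\B$ and overlap in null sets. A box $B_j$ of generation $m$ is the image of a rectangle $I_1\times\dots\times I_n$ under spherical coordinates $\sigma(r,\theta_2,\dots,\theta_n)$, and on this rectangle
\[
w\circ\sigma\approx|I_1|\approx2^{-m},\qquad
|I_l|\sin\theta_2\cdots\sin\theta_{l-1}\lesssim2^{-m}\quad(2\le l\le n).
\]
Finally, $[x,a]\approx[y,a]$ for $x,y\in B_j$ and $a\in\B$.

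Rescale each coordinate to obtain a parametrization $\sigma_j:[0,1]^n\to B_j$ taking $0$ to the distinguished corner. Then $|D^\alpha\sigma_j|\lesssim2^{-m}$ for $0\ne\alpha\in\{0,1\}^n$. To see this, let $l$ be the least index with $\alpha_l=1$. The case $l=1$ is clear. If $l\ge2$, then $\partial\sigma/\partial\theta_l$ contains the factor $\sin\theta_2\cdots\sin\theta_{l-1}$, which survives differentiation in the later angles. The chain rule now gives $|D^\alpha(\phi\circ\sigma_j)|\lesssim|\phi|_n\circ\sigma_j$.

Let $\Psi(v)$ be the integral of $\psi\dd V_\lambda$ over $\sigma_j(\prod_l[0,v_l])$, so that $|\Psi|\le\widehat\psi_j$. Integration by parts in each variable yields
\[
\int_{B_j}\psi\phi\dd V_\lambda=\sum_{\alpha\in\{0,1\}^n}(-1)^{|\alpha|}\int_{F_\alpha}\Psi\,D^\alpha(\phi\circ\sigma_j),
\]
where $F_\alpha$ is the face of the cube on which $v_l=1$ whenever $\alpha_l=0$. The right side has the form \eqref{adm} with $N=n$ and measures on $B_j$ of total mass $\lesssim\widehat\psi_j$. Summing over $j$ proves admissibility. By Lemma \ref{der},
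\[
|\cB_t\psi(a)|\le C(t)\sum_j\widehat\psi_j\sup_{B_j}K_1(a,\cdot)
\le C'(t)\,\cB_1\Big(\sum_j\frac{\widehat\psi_j}{V_\lambda(B_j)}\chi_{B_j}\Big)(a),
\]
which gives both assertions about $\cB_t\psi$.

Under \eqref{box}, $T_\psi$ is thus bounded. For a harmonic polynomial $f$, taking $g=R_\lambda(x,\cdot)$ in \eqref{form} gives $T_\psi f(x)=\sum_jP_\lambda(\psi\chi_{B_j}f)(x)$. This is the definition in \cite{HLTV}, so the two bounded operators coincide.

(ii) By Lemma \ref{der}, $|\cB_t\psi|\le C(t,N)\sum_\alpha\cB_1|b_\alpha|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{an}]
Let $P^{\rm an}_\lambda$ be the analytic Bergman projection, which is bounded on $L^p_\lambda$. If $T_\psi$ is bounded, then \eqref{form} shows that $T^{\rm an}_\psi=P^{\rm an}_\lambda T_\psi|_{A^p_\lambda}$, as in \cite{HLTV}. This proves the first assertion.

On the disk, replace $G$ in Lemma \ref{polar} by $(\delta^2+X\overline Y)^{-s}$. The base equals $\zeta$ or $\overline\zeta$, so the principal power is defined on $\Omega$ and has modulus $|\zeta|^{-s}$. The resulting $\Phi$ has the same diagonal values and satisfies the same estimate. It is analytic in $x$ and conjugate analytic in $y$. With $e_\xi(x)=(1-x\overline\xi/\varrho)^{-s}$ we get
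\[
K_t(a,x)=\iint\Phi(\xi,\eta)\,e_\xi(x)\overline{e_\eta(x)}\dd V_\lambda(\xi)\dd V_\lambda(\eta).
\]
Since $|e_\xi(x)|=[x/\varrho,\xi]^{-s}$, the proofs of the necessary conditions apply unchanged. The proof of Theorem \ref{sharp} below uses the operator only through Theorems \ref{main} and \ref{compact}, so it applies as well.
\end{proof}

\section{Sharpness and an example}\label{s6}

Different values of $t$ give different conditions on integrable symbols. As in \cite{Looi2}, the $L^1_\lambda$ norm is made irrelevant by moving compactly supported symbols towards the boundary.

\begin{lemma}\label{sep}
If $0<t<t'\le1$, there is a real $\psi\in L^1_\lambda$ such that $\cB_{t'}\psi\in C_0$ and $\cB_t\psi$ is unbounded.
\end{lemma}

\begin{proof}
The kernels are real, so it suffices to find a complex $\psi$. The functions $\psi\in L^1_\lambda$ with $\cB_{t'}\psi\in C_0$ form a Banach space with norm $\|\psi\|_{1,\lambda}+\|\cB_{t'}\psi\|_\infty$. If the lemma were false, the closed graph theorem would give
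\[
\|\cB_t\psi\|_\infty\le C\big(\|\psi\|_{1,\lambda}+\|\cB_{t'}\psi\|_\infty\big)
\]
on this space. Apply this to $\psi\circ\varphi_b$, where $\psi$ is continuous with compact support, and let $|b|\to1$. The sup norms do not change, while $\|\psi\circ\varphi_b\|_{1,\lambda}=\cB_1|\psi|(b)\to0$. Hence
\begin{equation}\label{false}
\|\cB_t\psi\|_\infty\le C\|\cB_{t'}\psi\|_\infty
\end{equation}
for all such $\psi$.

Pass to the half-space model $\{(x',y):y>0\}$. There the distance to $(0,1)$ satisfies $\cosh d=(|x'|^2+y^2+1)/(2y)$, and $\mathrm d\tau=cy^{-n}\dd x'\dd y$. Write $t=\sin^2(\theta/2)$ and $t'=\sin^2(\theta'/2)$ with $0<\theta<\theta'\le\pi$, so that $u+t=(\cosh d-\cos\theta)/2$. Invariance under translations and dilations gives $\cB_t(y^{i\xi})=m_t(\xi)y^{i\xi}$ for $\xi\in\R$. Integrating in $x'$ and putting $y=e^r$, we find
\[
m_t(\xi)=c\int_\R e^{i\xi r}g_\theta(r)\dd r,\qquad
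g_\theta(r)=e^{-(n-1)r/2}(\cosh r-\cos\theta)^{(n-1)/2-s},
\]
with $c>0$.

The cutoffs $\chi_j=\max\{0,1-d(\cdot,(0,1))/j\}$ are $1/j$-Lipschitz. Also $d\cdot(u+t)^{-s}$ is $\tau$-integrable, because $s>n-1$. Hence $\cB_t(\chi_jy^{i\xi})=m_t(\xi)\chi_jy^{i\xi}+O(1/j)$ uniformly, and the same holds for $t'$. So \eqref{false} implies $|m_t|\le C|m_{t'}|$ on $\R$.

The function $g_{\theta'}$ is analytic for $|\im r|<\theta'$, and it is $O(e^{-(\lambda+1)|\re r|})$ on closed substrips. Fix $\theta''\in(\theta,\theta')$. A shift of contour gives $m_{t'}(\xi)=O(e^{-\theta''|\xi|})$, and therefore the same bound for $m_t$. By Fourier inversion, $g_\theta$ extends analytically to $|\im r|<\theta''$. This is impossible, since $|g_\theta(iv)|\to\infty$ as $v\uparrow\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For (i), choose $t_1\in(1/2,t)$, apply Lemma \ref{sep} to the pair $t_1<t$, and use Theorem \ref{main}. For (ii), choose $t_0\in(t,1/2)$, apply the lemma to the pair $t<t_0$, and use Theorem \ref{compact}.
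\end{proof}

The radial examples in \cite{HLTV} compensate for growth by correspondingly fast oscillation. Under the present condition, a logarithmic frequency can compensate for power growth.

\begin{example}
Let $0<\gamma<\min\{\pi,\lambda+1\}$ and
\[
\psi(x)=\exp(\gamma r+ir^2),\qquad r=d(0,x)=\log\frac{1+|x|}{1-|x|}.
\]
Then $|\psi|\approx w^{-\gamma}$, so $\psi\in L^1_\lambda$. In a box $B_j$ of generation $m\ge1$, take the sub-box with full angular range and radial thickness $c2^{-m}/m$. For small $c$ the phase varies by at most $1$ on it. Hence $\widehat\psi_j\gtrsim m^{-1}2^{\gamma m}V_\lambda(B_j)$, and \eqref{box} fails.

Choose $\gamma/2<\vartheta<\theta<\pi/2$ and put $t_0=\sin^2(\theta/2)<1/2$. In geodesic polar coordinates,
\[
\cB_{t_0}\psi(a)=c\int_{S^{n-1}}\int_0^\infty
\frac{e^{\gamma r+ir^2}\sinh^{n-1}r}{\big(A\cosh(r-r_0)-\cos\theta\big)^s}\dd r\dd\omega .
\]
Here $A\cosh(r-r_0)=\cosh d(a,x)$, with $A\ge1$ and $r_0\in\R$ depending on $a$ and $\omega$. For $0\le\im r\le\vartheta$,
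\[
\re\big(A\cosh(r-r_0)-\cos\theta\big)\ge(\cos\vartheta-\cos\theta)A\cosh(\re r-r_0).
\]
Since $\gamma<\lambda+1$, we may move the path to $[0,i\vartheta]\cup(i\vartheta+[0,\infty))$. The part with $\re r\le1$ contributes $O(w(a)^s)$. On the rest, $|e^{\gamma r+ir^2}|=e^{-(2\vartheta-\gamma)\re r}$. Therefore
\[
|\cB_{t_0}\psi|\lesssim w^s+\cB_1(w^{2\vartheta-\gamma}),
\]
and the right side belongs to $C_0$. By Theorem \ref{compact}, $T_\psi$ is compact on $b^p_\lambda$ for all $1<p<\infty$.
\end{example}

\end{document}
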